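\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Alternating knots that are 2-adjacent to the unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A knot is 2-adjacent to the unknot if some diagram has two crossings such that changing either of them, or both, gives the unknot. We show that a non-trivial alternating knot with this property has such a pair of crossings in every alternating diagram. We also show that for alternating knots the property is detected by the branched double cover. The two crossings are located using change-maker lattices. An estimate of the Thurston norm then shows that changing both of them gives the unknot.
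\end{abstract}

\section{Introduction}
A knot $K\subset S^3$ is {\em $n$-adjacent to the unknot} if it has a diagram with $n$ crossings marked out so that changing any non-empty subset of them yields the unknot. For a non-trivial knot, the case $n=1$ is the condition of having unknotting number one. Larger values of $n$ are increasingly restrictive. Howards and Luecke bounded $n$ in terms of the genus of $K$ \cite{HL}. Askitas and Kalfagianni showed that $n\geq 3$ forces the Alexander polynomial to be trivial, which excludes all non-trivial alternating knots \cite{AK}.

For alternating knots the case $n=1$ is also understood. Confirming a conjecture of Kohn \cite{Kohn} for this class, McCoy proved that an alternating knot with unknotting number one can be unknotted by one crossing change in each of its alternating diagrams \cite{McCoy}. This leaves $n=2$. We call two crossings of a diagram an {\em adjacency pair} if changing either one, or both, gives the unknot.

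\begin{ques}\label{q:main}
Which alternating knots are 2-adjacent to the unknot? Must an adjacency pair appear in an alternating diagram?
\end{ques}

Torisu showed that the only non-trivial two-bridge examples are the trefoils and the figure-eight knot \cite{Torisu}. Carney and Meike used Heegaard Floer homology to determine the examples with at most twelve crossings \cite{CM}. We answer Question~\ref{q:main} for all alternating knots.

\begin{bigthm}\label{thm:main}
Let $K$ be a non-trivial alternating knot. These three conditions are equivalent:
\begin{enumerate}[(i)]
\item $K$ is 2-adjacent to the unknot;
\item the branched double cover $\Sigma(K)$ is surgery on a link of two unknots in $S^3$, with each coefficient equal to $\pm\frac12$;
\item every alternating diagram of $K$ contains an adjacency pair.
\end{enumerate}
\end{bigthm}

Infinitely many knots satisfy these conditions (Example~\ref{ex:family}).

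One cannot usually expect two crossing changes to be visible together in an alternating diagram. Bleiler and Nakanishi found an alternating knot with unknotting number two whose minimal diagram needs three changes \cite{Bleiler,Nakanishi}. In the positive direction, McCoy and Park proved that the unlinking number of a special alternating link is realised in its alternating diagrams when it equals the signature bound \cite{MP}.

The step that takes us from one crossing change to two is the following.

\begin{bigthm}\label{thm:pair}
Let $c_1$ and $c_2$ be distinct unknotting crossings in a reduced alternating diagram of a non-trivial knot. If the knot obtained by changing both has determinant one, then it is the unknot.
\end{bigthm}

The unknotting crossings of an alternating diagram can be listed using Tsukamoto's description of almost-alternating diagrams of the unknot \cite{Tsukamoto}. So, by Theorems~\ref{thm:main} and~\ref{thm:pair}, deciding 2-adjacency takes one determinant calculation for each pair of crossings on this list.

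\subsection{Outline of the proof}
The substance of Theorem~\ref{thm:main} is the implication $(ii)\Rightarrow(iii)$. Condition $(ii)$ exhibits $\Sigma(K)$ as half-integer surgery on a knot in two ways. By theorems of Greene \cite{Greene3} and McCoy \cite{McCoy}, each of these gives an unknotting crossing in the diagram. However, the two crossings are produced independently, and these theorems say nothing about the effect of changing both.

In Section~\ref{sec:covers} we check that the crossing arc at each of the two crossings lifts to a knot homologous to the corresponding surgery core. This determines the linking number of the two lifts, from which it will follow that changing both crossings gives determinant one. It then suffices to prove Theorem~\ref{thm:pair}.

For that we show that, once $c_2$ has been changed, the arc at $c_1$ lifts to the unknot. In Section~\ref{sec:surfaces} we build surfaces from the cuts and cycles of the white graph, and bound their complexity by the $\ell^1$-norm of an electrical current. The change-maker condition makes this norm small (Lemma~\ref{lem:short}). In Section~\ref{sec:main} we see that it is just small enough to force a Seifert surface for the lift to have genus zero. Section~\ref{sec:further} contains examples and some questions that we leave open.

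\section{Lattices}\label{sec:lattices}
Throughout the paper, $D$ is a reduced alternating diagram of a non-trivial knot $K$, and
\[ d=\det K=2N+1 .\]
The determinant of an alternating knot is at least its crossing number, so $d\geq3$, with equality only for the trefoils.

\subsection{Graph lattices}
Shade $D$ so that its Goeritz matrix is positive definite. The {\em white graph} $\Gamma$ has a vertex in each unshaded region, and its edge set $E$ is the set of crossings. It is a connected plane graph with no loops or cut-edges. Orient its edges arbitrarily, and orient the edges of the dual graph $\Gamma^*$ by a quarter turn anticlockwise.

Give $\R^E$ the inner product for which $E$ is an orthonormal basis. For $x\in\R^E$ we write
\[ x_c=x\cdot c,\qquad |x|_1=\sum_{c\in E}|x_c|,\qquad |x|_\infty=\max_{c\in E}|x_c|. \]
There is an orthogonal splitting $\R^E=\mathcal C\oplus\mathcal F$, where the {\em flow space} $\mathcal F$ is spanned by the oriented cycles of $\Gamma$ and the {\em cut space} $\mathcal C$ by those of $\Gamma^*$ (see \cite{GreeneMut}). The lattice $\Lambda_D=\mathcal C\cap\Z^E$ is generated by the coboundaries of the vertices of $\Gamma$, and we identify each vertex with its coboundary. All but one of the vertices form a basis whose Gram matrix is the Goeritz matrix. So $\Lambda_D$ has determinant $d$. The mirror diagram $\overline D$ has white graph $\Gamma^*$, and $\Lambda_{\overline D}=\mathcal F\cap\Z^E$.

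For a crossing $c$, let $w^c$ be the orthogonal projection of $c$ to $\mathcal C$, and set
\[ R_c=w^c\cdot w^c=w^c\cdot c,\qquad \Theta_c=\sum_{c'\neq c}|w^c\cdot c'|. \]
In electrical terms, $w^c$ is the unit current between the ends of $c$ and $R_c$ is the effective resistance. Passing to $\overline D$ replaces $w^c$ by $c-w^c$. This replaces $R_c$ by $1-R_c$ and does not change $\Theta_c$.

When two distinct crossings $c_1,c_2$ are under discussion, we write $w^i,R_i,\Theta_i$ for their data, and put
\[ \ell=w^1\cdot w^2=w^1\cdot c_2=w^2\cdot c_1. \]
Since $w^1$ lies in the dual lattice of $\Lambda_D$, we have $dw^1\in\Lambda_D$ and hence $d\ell\in\Z$. We let $K_1$, $K_2$ and $K_{12}$ be the knots obtained by changing $c_1$, $c_2$ and both crossings, respectively.

\begin{lem}\label{lem:det}
We have $\det K_{12}=d\,\bigl|(2R_1-1)(2R_2-1)-4\ell^2\bigr|$ and
\[ \ell^2\leq\min\{R_1R_2,\,(1-R_1)(1-R_2)\}. \]
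\end{lem}
\begin{proof}
The Goeritz form of the diagram with both crossings changed is the form
\[ (x,y)\mapsto x\cdot y-2(x\cdot w^1)(y\cdot w^1)-2(x\cdot w^2)(y\cdot w^2) \]
on $\Lambda_D$. Its determinant is $d\det(I-2Q)$, where $Q$ is the Gram matrix of $w^1,w^2$. This gives the formula. The inequality follows from Cauchy--Schwarz, since $(c_1-w^1)\cdot(c_2-w^2)=-\ell$.
\end{proof}

\subsection{Change-maker lattices}
Let $e_{-1},e_0,\dots,e_r$ be an orthonormal basis of $\Z^{r+2}$. A {\em change-maker lattice} is a lattice $L=\langle\rho,\sigma\rangle^\perp\subset\Z^{r+2}$, where
\[ \rho=e_{-1}-e_0,\qquad \sigma=e_0+\sigma_1e_1+\dots+\sigma_re_r, \]
and the integers $0\leq\sigma_1\leq\dots\leq\sigma_r$ satisfy $\sigma_s\leq1+\sigma_1+\dots+\sigma_{s-1}$ for each $s$. This condition implies that every integer from $0$ to $\sigma_1+\dots+\sigma_s$ is the sum of a subsequence of $\sigma_1,\dots,\sigma_s$ \cite{Brown}.

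\begin{thm}[{McCoy \cite[Theorem 3, Section 5.1 and Lemma 6.2]{McCoy}}]\label{thm:mccoy}
Suppose that $\Lambda_D$ is identified with a change-maker lattice. Then exactly two vertices $v$ of $\Gamma$ have $v\cdot e_0\neq0$, and the two values are $1$ and $-1$. These vertices are joined by at least one edge, and each edge joining them is an unknotting crossing. Conversely, each unknotting crossing of $D$ arises in this way from an identification of $\Lambda_D$ or $\Lambda_{\overline D}$ with a change-maker lattice.
\end{thm}

A crossing joining these two vertices is said to be {\em marked}. By evaluating on the vertices, we see that a marked crossing $c$ can be oriented so that
\begin{equation}\label{eq:marked}
v\cdot c=v\cdot e_0=v\cdot e_{-1}\quad\text{for all }v\in\Lambda_D.
\end{equation}
Here the first product is taken in $\R^E$ and the other two in $\Z^{r+2}$. Our next lemma compares these two coordinate systems on $\Lambda_D$.

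\begin{lem}\label{lem:short}
If $c$ is an unknotting crossing of $D$, then
\[ 2R_c-1=\frac{\varepsilon_c}{d}\qquad\text{and}\qquad\Theta_c-1\leq\frac{N-2}{d}, \]
where $\varepsilon_c=-1$ if $c$ is marked for $\Lambda_D$, and $\varepsilon_c=1$ if it is marked for $\Lambda_{\overline D}$.
\end{lem}
\begin{proof}
After taking the mirror image if necessary, we may assume that $\Lambda_D=L$ and that \eqref{eq:marked} holds. We have $r\geq1$. As $\Gamma$ has no cut-edges, $L$ has no vectors of norm one, so every $\sigma_i$ is positive. The sublattice $\langle\rho,\sigma\rangle$ is primitive with determinant $1+2\sum\sigma_i^2$. Hence $\sum\sigma_i^2=N$.

Consider the vector
\[ y=N(e_{-1}+e_0)-\sum_{i=1}^r\sigma_ie_i\in L. \]
Any $v\in L$ satisfies $v\cdot y=(2N+1)\,v\cdot e_0$. So $y=dw^c$, and $R_c=(y\cdot e_0)/d=N/d$. This proves the first claim.

For each $1\le s\le r$, choose $A_s\subseteq\{1,\dots,s-1\}$ with $\sum_{i\in A_s}\sigma_i=\sigma_s-1$, and set
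\[ t_s=e_{-1}+e_0-e_s+\sum_{i\in A_s}e_i\in L. \]
Define positive integers $a_r,\dots,a_1$ by the downward recursion
\[ a_i=\sigma_i+\sum_{s\,:\,i\in A_s}a_s. \]
Then $y-\sum a_st_s$ is a multiple of $e_{-1}+e_0$. It is orthogonal to $\sigma$, so it vanishes. Thus $y=\sum a_st_s$ and $\sum a_s=N$.

Now view these as vectors of $\Z^E$. An integer vector $t$ satisfies $|t|_1\leq t\cdot t$, and so
\[ |y|_1\leq\sum_sa_s(3+|A_s|)=3N+\sum_i(a_i-\sigma_i)=4N-\sum_i\sigma_i\leq4N-1. \]
The crossing $c$ contributes $N$ to $|y|_1$. Therefore $d\,\Theta_c\leq3N-1=d+N-2$.
\end{proof}

\section{Branched double covers and surgery}\label{sec:covers}
At each crossing $c$, the vertical arc between the two strands lifts to a knot $\kappa_c\subset\Sigma(K)$. A small ball $B_c$ around the crossing lifts to a solid torus $V_c$ with core $\kappa_c$. By the Montesinos trick \cite{Montesinos}, changing $c$ has the effect of regluing $V_c$ along a slope at distance two from its meridian. The same holds for a crossing in any diagram.

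We first record the homological consequences of condition $(ii)$ of Theorem~\ref{thm:main}. This surgery description and the resulting form of the determinant are also used in \cite{CM}.

\begin{lem}\label{lem:homology}
Suppose that $\Sigma(K)$ is $(\delta_1/2,\delta_2/2)$-surgery on a link of unknots $J_1\cup J_2$ with linking number $\omega\geq0$, where $\delta_i=\pm1$. Let $J_1^*,J_2^*\subset\Sigma(K)$ be the surgery cores. Then $\omega\geq1$ and $d=4\omega^2-\delta_1\delta_2$. Moreover:
\begin{enumerate}[(a)]
\item for $\{i,j\}=\{1,2\}$, the knot $J_i^*$ is the core of a $(-\delta_jd/2)$-surgery on a knot in $S^3$;
\item $[J_1^*]$ generates $H_1(\Sigma(K))\cong\Z/d$, and $[J_2^*]=\pm2\omega[J_1^*]$;
\item $\lk(J_1^*,J_2^*)=\pm\omega/d$.
\end{enumerate}
\end{lem}
\begin{proof}
A Rolfsen twist that removes $J_j$ changes the coefficient on $J_i$ to
\[ \frac{\delta_i}{2}-2\delta_j\omega^2=-\frac{\delta_j(4\omega^2-\delta_1\delta_2)}{2}. \]
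Since $d>1$, this gives $\omega\geq1$, the formula for $d$, part (a) and the first half of (b).

Let $\mu_i,\lambda_i$ be the meridian and longitude of $J_i$, so that the filling slope is $s_i=\delta_i\mu_i+2\lambda_i$. In the homology of the link exterior, $\lambda_1=\omega\mu_2$ and $\lambda_2=\omega\mu_1$. In $H_1(\Sigma(K))$ we have $\lambda_2=\pm[J_2^*]$ and $\mu_1=\pm2[J_1^*]$. This completes (b).

In the link exterior we also have $\omega s_2=\delta_2\lambda_1+2\omega^2\mu_1$. The class on the right has intersection number $\pm d$ with $s_1$. So in the complement of $J_2^*$, the class $d[J_1^*]$ is $\pm\omega$ times the meridian $s_2$ of $J_2^*$. This is (c).
\end{proof}

Let $X$ be the double cover of $B^4$ branched over the shaded surface $S$ of $D$, with its interior pushed into the ball. Gordon and Litherland describe $X$ as two 4-balls glued along the $I$-bundle neighbourhood $\nu(S)\subset S^3$ \cite{GL}. Coning a cycle of $S$ into both balls gives an isomorphism $\Lambda_D=H_1(S)\cong H_2(X)$, which identifies $\Lambda_D$ with the intersection lattice. Ozsv\'ath and Szab\'o proved that $\Sigma(K)$ is an $L$-space and that $X$ is sharp \cite{OS} (see also \cite{GreeneMut}).

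Suppose that $\Sigma(K)=S^3_{-d/2}(J)$. Form $W$ by attaching two 2-handles to $B^4$: one along the mirror of $J$ with framing $N+1$, and one along a meridian of this knot with framing $2$. Then $\partial W=-\Sigma(K)$, and $X\cup W$ is a closed positive-definite 4-manifold. Greene's change-maker theorem is proved by diagonalising its intersection form. We need the theorem in the form which that proof gives.

\begin{thm}[{Greene \cite[Theorem 4.5 and its proof]{Greene3}}]\label{thm:greene}
The lattice $H_2(X\cup W)$ has an orthonormal basis $e_{-1},\dots,e_r$ with the following property. The classes of the two handles of $W$, suitably oriented, are vectors $\sigma$ and $\rho$ defining a change-maker lattice, and $H_2(X)=\langle\rho,\sigma\rangle^\perp$.
\end{thm}

Greene's statement includes a hypothesis on the correction term of the spin structure. This is automatic for $L$-spaces \cite[Lemma 4.3]{McCoy}.

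\begin{prop}\label{prop:class}
Suppose that $J^*\subset\Sigma(K)$ is the core of an $(\varepsilon d/2)$-surgery on a knot $J\subset S^3$, where $\varepsilon=\pm1$. Then $D$ has an unknotting crossing $c$ with $\varepsilon_c=\varepsilon$ and $[\kappa_c]=\pm[J^*]$ in $H_1(\Sigma(K))$.
\end{prop}
\begin{proof}
By taking mirror images, we may assume that $\varepsilon=-1$. Theorem~\ref{thm:greene} identifies $\Lambda_D$ with a change-maker lattice, and Theorem~\ref{thm:mccoy} provides a marked crossing $c$. The class $e_{-1}$ restricts to classes in $H_2(X,\partial X)$ and $H_2(W,\partial W)$. Their boundaries in $H_1(\Sigma(K))$ agree up to sign. Since $X$ and $W$ are simply connected, each restriction is determined by its pairings with absolute classes.

The crossing arc at $c$ is properly embedded in $S$. The part of $\nu(S)$ lying over it is a properly embedded disc in $X$ with boundary $\kappa_c$. Suitably oriented, this disc meets the class $v\in\Lambda_D$ algebraically $v\cdot c$ times. By \eqref{eq:marked}, it represents the restriction of $e_{-1}$ to $X$.

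Since $e_{-1}\cdot\rho=1$ and $e_{-1}\cdot\sigma=0$, the restriction to $W$ is represented by the cocore of the 2-framed handle. Let $m$ be the boundary of this cocore, so that $[\kappa_c]=\pm[m]$. The relation given by that handle says that $2[m]$ is the class of a meridian of $J$. As the surgery is half-integral, this meridian also represents $\pm2[J^*]$. The group $H_1(\Sigma(K))$ has odd order, so $[m]=\pm[J^*]$.
\end{proof}

\section{Surfaces from cuts and cycles}\label{sec:surfaces}
We write $\|\cdot\|_M$ for the Thurston norm on $H_2(M,\partial M;\R)$ \cite{Thurston}. On an integral class it is the minimum of $\chi_-$ over embedded representatives. Here $\chi_-$ is the sum of $-\chi$ over the components that are neither spheres nor discs. It extends to a seminorm on real classes.

Suppose that $\partial M$ is a union of tori. Then a minimising surface can be chosen to have {\em coherent boundary}, meaning that its boundary curves on each torus are essential and oriented in the same direction. Indeed, we may cap off inessential curves with discs and join adjacent, oppositely oriented curves by annuli, without increasing $\chi_-$.

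\subsection{Removing all the crossings}
Let $M_E$ be $\Sigma(K)$ with the interiors of all the $V_c$ removed, and let $T_c=\partial V_c$. Arrange that $K$ lies in the projection sphere outside the balls $B_c$. The open region above the projection sphere and outside these balls is simply connected. Fix one of its two lifts, $U\subset M_E$.

On $\partial B_c$ there is a vertical great circle over the edge $c$ of $\Gamma^*$, and another over the edge $c$ of $\Gamma$. Each separates the four points of $K\cap\partial B_c$ into two pairs, so each has two lifts to $T_c$. Let $\alpha_c$ and $\beta_c$, respectively, be the lifts whose upper halves lie in the closure of $U$. Orient them so that their upper halves follow the corresponding edges. They form a basis of $H_1(T_c)$.

One of the slopes $\alpha_c\pm\beta_c$ is the meridian of $V_c$. The other is the filling slope obtained by changing $c$. Since $D$ is alternating, the local picture formed by the strands, the shading and the oriented edge is the same at every crossing. So the sign is independent of $c$. After reversing all the $\beta_c$ if necessary, we have:
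\begin{center}
$\alpha_c+\beta_c$ is the meridian of $V_c$, and changing $c$ fills along $\alpha_c-\beta_c$.
\end{center}

\begin{lem}\label{lem:drilled}
For $x\in\mathcal C$ and $\varphi\in\mathcal F$, there is a unique class $[x,\varphi]\in H_2(M_E,\partial M_E;\R)$ with boundary $\sum_c(x_c\alpha_c+\varphi_c\beta_c)$. It is integral if $x$ and $\varphi$ are, and
\[ \|[x,\varphi]\|_{M_E}\leq|x|_1+|\varphi|_1-2|x|_\infty-2|\varphi|_\infty. \]
\end{lem}
\begin{proof}
As $M_E$ is a link exterior in a rational homology sphere, a class in $H_2(M_E,\partial M_E;\R)$ is determined by its boundary. This gives uniqueness.

Let $\gamma$ be an oriented simple cycle in $\Gamma^*$. Its length $|\gamma|_1$ is at least two, because $D$ is reduced. The vertical 2-sphere over $\gamma$ meets $K$ only inside the balls $B_c$. Removing these balls leaves a planar surface $P_\gamma$ with $|\gamma|_1$ boundary circles. Each of these circles lifts to the double cover, so $P_\gamma$ does too. Take the lift whose upper half lies in the closure of $U$, and orient it so that the boundary of the upper half follows $\gamma$. This surface has boundary $\sum_c\gamma_c\alpha_c$, and $\chi_-=|\gamma|_1-2$.

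Any $x\in\mathcal C$ is a circulation on $\Gamma^*$. So we may write $x=\sum b_j\gamma_j$, where each $b_j$ is positive and each $\gamma_j$ is a simple cycle that follows the direction of $x$. The $b_j$ may be taken to be integers if $x$ is integral. Then $\sum b_j|\gamma_j|_1=|x|_1$ and $\sum b_j\geq|x|_\infty$. Hence $[x,0]$ exists and has norm at most
\[ \sum_j b_j(|\gamma_j|_1-2)\leq|x|_1-2|x|_\infty. \]
Using cycles of $\Gamma$ gives the corresponding bound for $[0,\varphi]$. The triangle inequality completes the proof.
\end{proof}

\subsection{Removing two crossings}
Fix distinct crossings $c_1,c_2$, and write $\kappa_i,T_i,\alpha_i,\beta_i$ for the associated objects. Let $M$ be the exterior of $\kappa_1\cup\kappa_2$ in $\Sigma(K)$.

Suppose that $x_c=\varphi_c$ for every $c\neq c_1,c_2$. Then on each such $T_c$, the boundary of $[x,\varphi]$ is a multiple of the meridian. So $[x,\varphi]$ extends uniquely to a class in $H_2(M,\partial M;\R)$, which we denote by the same symbol. In particular, we have classes
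\[ F_i=[w^i,\,w^i-c_i],\qquad i=1,2. \]
For $\{i,j\}=\{1,2\}$, their boundaries are
\begin{equation}\label{eq:boundary}
\partial F_i=R_i\alpha_i+(R_i-1)\beta_i+\ell(\alpha_j+\beta_j).
\end{equation}
It follows that $F_1,F_2$ form a basis of the two-dimensional space $H_2(M,\partial M;\R)$. The boundary of $F_1$ runs once along $\kappa_1$ and $\ell$ times around the meridian of $\kappa_2$, so
\begin{equation}\label{eq:lk}
\lk(\kappa_1,\kappa_2)=\pm\ell.
\end{equation}
Equation \eqref{eq:boundary} also has the following consequence.
\begin{equation}\label{eq:both}
\text{If $\ell\neq0$, each non-zero class has non-zero boundary on both $T_1$ and $T_2$.}
\end{equation}

\begin{lem}\label{lem:filled}
Suppose that $\ell\neq0$. Let $x\in\mathcal C$ and $\varphi\in\mathcal F$ be rational vectors that agree away from $c_1$ and $c_2$. Then
\[ \|[x,\varphi]\|_M\leq|x|_1+|\varphi|_1-2|x|_\infty-2|\varphi|_\infty-\sum_{c\neq c_1,c_2}|x_c|. \]
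In particular, $\|F_i\|_M\leq\Theta_i-1+|\ell|$.
\end{lem}
\begin{proof}
By scaling, we may assume that $x$ and $\varphi$ are integral. Choose a minimising surface $P\subset M_E$ for $[x,\varphi]$ with coherent boundary. Closed components are null-homologous, so we may discard them. For $c\neq c_1,c_2$, the surface meets $T_c$ in exactly $|x_c|$ meridians. Cap these off with discs to obtain $\widehat P\subset M$.

By coherence, every component of $P$ represents a non-zero class, and hence so does every component of $\widehat P$. By \eqref{eq:both}, each component of $\widehat P$ has at least two boundary curves. Thus neither surface has a sphere or disc component, and
\[ \chi_-(\widehat P)=\chi_-(P)-\sum_{c\neq c_1,c_2}|x_c|. \]
The first inequality now follows from Lemma~\ref{lem:drilled}.

For $F_i$ we have $|x|_1=\Theta_i+R_i$ and $|\varphi|_1=\Theta_i+1-R_i$. Also $|x|_\infty\geq R_i$ and $|\varphi|_\infty\geq1-R_i$, while the final sum is $\Theta_i-|\ell|$. Substituting these gives the second inequality.
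\end{proof}

\begin{lem}\label{lem:disc}
Suppose that $\ell\neq0$. Let $A\in H_2(M,\partial M;\Z)$ have boundary $\lambda\pm\omega(\alpha_2-\beta_2)$, where $\lambda\in H_1(T_1)$ is primitive and $\omega\geq1$. If $\|A\|_M<\omega+1$, then $\lambda$ bounds a disc in the exterior of $\kappa_1$ in $\Sigma(K_2)$.
\end{lem}
\begin{proof}
Take a minimising surface for $A$ with coherent boundary. It has one boundary curve on $T_1$ and $\omega$ curves on $T_2$. By \eqref{eq:both}, all of these lie on a single component. If this component has genus $g$, then $2g+\omega-1\leq\|A\|_M<\omega+1$. So $g=0$. After filling $T_2$ along $\alpha_2-\beta_2$, we may cap off the curves on $T_2$ to get the required disc.
\end{proof}

\section{The main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Choose the edge orientations so that $\ell\geq0$, and let $\omega=d\ell\in\Z$. Write $\varepsilon_i=\varepsilon_{c_i}$. By Lemmas~\ref{lem:det} and~\ref{lem:short},
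\begin{equation}\label{eq:det}
\det K_{12}=\frac{|4\omega^2-\varepsilon_1\varepsilon_2|}{d}.
\end{equation}
This equals one and $d>1$. Hence $\omega\geq1$ and $d=4\omega^2-\varepsilon_1\varepsilon_2$.

Consider the class
\[ A=F_1-2\varepsilon_2\omega F_2, \]
and write its boundary on $T_i$ as $p_i\alpha_i+q_i\beta_i$. Using \eqref{eq:boundary} and $2R_i-1=\varepsilon_i/d$, we find
\begin{align*}
p_1-q_1&=1, & p_1+q_1&=\frac{\varepsilon_1-4\varepsilon_2\omega^2}{d}=-\varepsilon_2,\\
p_2-q_2&=-2\varepsilon_2\omega, & p_2+q_2&=\frac{2\omega-2\omega}{d}=0.
\end{align*}
Thus $\partial A=\lambda-\varepsilon_2\omega(\alpha_2-\beta_2)$, where $\lambda$ is $\alpha_1$ or $-\beta_1$.

Since $\Sigma(K_{12})$ is an integral homology sphere, $H_1(M;\Z)$ is generated by the two slopes $\alpha_i-\beta_i$. Their intersection numbers with $A$ are the integers $\pm(p_i+q_i)$. So $A$ is an integral class.

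We have $N\leq2\omega^2$ and $d\geq4\omega^2-1$. Lemmas~\ref{lem:short} and~\ref{lem:filled} therefore give
\[ \|F_i\|_M\leq\frac{N-2+\omega}{d}\leq\frac{2\omega^2+\omega-2}{4\omega^2-1}. \]
By the triangle inequality,
\[ \|A\|_M\leq(2\omega+1)\,\frac{2\omega^2+\omega-2}{4\omega^2-1}=\omega+1-\frac1{2\omega-1}. \]
Lemma~\ref{lem:disc} now shows that $\lambda$ bounds a disc in the exterior of $\kappa_1$ in $\Sigma(K_2)$.

As $c_2$ is an unknotting crossing, $\Sigma(K_2)=S^3$. So this exterior is a solid torus with meridian $\lambda$. The manifold $\Sigma(K_{12})$ is obtained by filling it along $\alpha_1-\beta_1$, which has distance one from $\lambda$. Therefore $\Sigma(K_{12})=S^3$, and $K_{12}$ is the unknot by Waldhausen's theorem \cite{Waldhausen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(iii)\Rightarrow(i)$ holds by definition.

For $(i)\Rightarrow(ii)$, take an adjacency pair in some diagram of $K$ and change both crossings. The two crossing arcs lift to a link $J_1\cup J_2$ in the branched double cover of the resulting unknot, which is $S^3$. By the Montesinos trick, $\Sigma(K)$ is obtained by half-integer surgery on both components. Performing just one of the two surgeries gives $S^3$. By the theorem of Gordon and Luecke \cite{GordonLuecke}, each $J_i$ is unknotted. Its coefficient is then $\pm\frac12$.

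Now assume $(ii)$. Removing the nugatory crossings from a diagram does not affect the result of changing its other crossings. So we may take the alternating diagram $D$ to be reduced. If $d=3$, then $D$ is a standard trefoil diagram, and any two of its crossings form an adjacency pair. Suppose that $d>3$, and use the notation of Lemma~\ref{lem:homology}.

By part (a) of that lemma and Proposition~\ref{prop:class}, $D$ has unknotting crossings $c_1,c_2$ with
\[ [\kappa_i]=\pm[J_i^*],\qquad\varepsilon_1=-\delta_2,\qquad\varepsilon_2=-\delta_1. \]
If $c_1=c_2$, then part (b) shows that $d$ divides $2\omega\pm1$. Since $d\geq4\omega^2-1$, this forces $\omega=1$ and $d=3$. So $c_1\neq c_2$.

The linking number modulo $\Z$ depends only on homology classes. Hence part (c) and \eqref{eq:lk} give $\ell\equiv\pm\omega/d\pmod{\Z}$. Each $R_i$ is $N/d$ or $(N+1)/d$, so Lemma~\ref{lem:det} gives
\[ \ell^2\leq\frac{N(N+1)}{d^2}<\frac14. \]
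As $\omega/d<\frac12$ too, we conclude that $|\ell|=\omega/d$. Since $\varepsilon_1\varepsilon_2=\delta_1\delta_2$, the calculation \eqref{eq:det} shows that $\det K_{12}=1$. By Theorem~\ref{thm:pair}, $c_1$ and $c_2$ form an adjacency pair.
\end{proof}

\section{Examples and further questions}\label{sec:further}

\subsection{An infinite family}
The surfaces of Section~\ref{sec:surfaces} can also be used to verify examples.

\begin{example}\label{ex:family}
Let $n\geq1$ and $\omega=2n+1$. Start with the complete graph on the vertices $1,2,3,4$. Replace the edge $12$ by a single edge in parallel with a path of length $n$. Replace the edge $13$ by a single edge in series with $n$ parallel edges. The resulting plane graph has $4\omega^2+1$ spanning trees. This number is odd, so the graph is the white graph of an alternating knot, and different values of $n$ give different knots. For $n=1$ the knot is $8_{17}$. We claim that $c_1=23$ and $c_2=14$ form an adjacency pair.

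Give the vertices $1,2,3,4$ the potentials $\omega,\,n+1,\,n,\,0$, and extend harmonically over the new vertices. Orient each edge downhill, and let $x\in\mathcal C$ record the potential drops. Then $x$ is integral, with $x_{c_1}=1$ and $x_{c_2}=\omega$. Its remaining entries sum to $3\omega-2$. There is a flow $\varphi$ that agrees with $x$ away from $c_1$ and $c_2$, and has $\varphi_{c_1}=0$ and $\varphi_{c_2}=-\omega$.

We have $[x,\varphi]=F_1+2\omega F_2$. The coefficient of $\beta_1$ in its boundary gives $2\omega\ell=1-R_1$, so $\ell\neq0$. By Lemma~\ref{lem:filled},
\[ \|[x,\varphi]\|_M\leq(3\omega-2)+1+2\omega-4\omega=\omega-1. \]
By Lemma~\ref{lem:disc}, the exterior of $\kappa_1$ in $\Sigma(K_2)$ is the connected sum of a closed manifold $Z$ and a solid torus with meridian $\alpha_1$.

Filling along $\alpha_1$ corresponds to deleting the edge $c_1$. With $c_2$ changed and $c_1$ deleted, the diagram is the closure of a sum of two rational tangles, and it has determinant zero. It therefore represents the two-component unlink, whose branched double cover is $S^1\times S^2$. Hence $Z=S^3$. Both fillings $\alpha_1\pm\beta_1$ then give $S^3$, so $K_2$ and $K_{12}$ are unknots. The dual graph has the same form with the roles of $c_1$ and $c_2$ exchanged. So $K_1$ is also the unknot.
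\end{example}

\subsection{Questions}
Our results give a criterion that can be read from any alternating diagram. They do not give a list of the knots that satisfy it.

\begin{ques}
Is there a recursive construction of all alternating diagrams that contain an adjacency pair?
\end{ques}

The knots of Example~\ref{ex:family} and the figure-eight knot have determinant $4\omega^2+1$. The trefoils have determinant $4\omega^2-1$ with $\omega=1$.

\begin{ques}
Is there an alternating knot that is 2-adjacent to the unknot and has determinant $4\omega^2-1$ for some $\omega\geq2$?
\end{ques}

Finally, the adjacency pair that we find in $D$ is only shown to match the original pair homologically.

\begin{ques}
Can the two crossing arcs of any adjacency pair for an alternating knot be moved, by a single isotopy, to crossing arcs of an alternating diagram?
\end{ques}

\end{document}
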